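\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\FI}{\mathbf{FI}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\lw}{{\textstyle\bigwedge}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}

\title[Noetherianity of some tca's]{A short proof of noetherianity for some
twisted commutative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
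\subjclass[2020]{13E05, 13A50}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Sam and Snowden that the twisted
commutative algebras $\Sym(\bC^{\infty} \oplus \lw^2 \bC^{\infty})$ and
$\Sym(\bC^{\infty} \oplus \Sym^2 \bC^{\infty})$ are noetherian. The proof is
an induction on the generators of a module, based on the operation of adding
a fixed orthogonal summand to a bilinear space. It uses no representation
theory of infinite symplectic or orthogonal groups, and assumes no earlier
noetherianity theorem for twisted commutative algebras. It also extends to
any finite number of generators of degree one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The analog of the Hilbert basis theorem for twisted commutative algebras
(tca's) is known in only a few cases. For generators of degree one it reduces
quickly to the usual basis theorem \cite{delta}. The proofs that allow a
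generator of degree two \cite{NSS,SS} are much longer, since they first
determine the whole category of modules modulo torsion. The purpose of this
paper is to show that this step can be omitted.

\subsection{Results on tca's}

Let $\bV=\bC^{\infty}$ be the standard representation of
$\GL=\bigcup_n \GL_n(\bC)$. We give a new proof of the following result, which
is \cite[Theorem~1.1]{SS}.

\begin{theorem}[Sam--Snowden] \label{thm:main}
Let $A$ be $\Sym(\bV \oplus \lw^2 \bV)$ or $\Sym(\bV \oplus \Sym^2 \bV)$. Then
the tca $A$ is noetherian: all submodules of finitely generated $A$-modules
are finitely generated.
\end{theorem}

The two algebras are treated simultaneously. The noetherianity of
$\Sym(\lw^2 \bV)$ and $\Sym(\Sym^2 \bV)$, due to Nagpal, Sam, and Snowden
\cite{NSS}, is reproved along the way. With a little classical invariant
theory, we also obtain a generalization that is suggested, but not proved, in
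\cite[\S 1.1]{SS}:

\begin{theorem} \label{thm:more}
For every $r \ge 0$, the tca's $\Sym(\bV^{\oplus r} \oplus \lw^2 \bV)$ and
$\Sym(\bV^{\oplus r} \oplus \Sym^2 \bV)$ are noetherian.
\end{theorem}

\subsection{The method}

An $A$-module $M$ has a fiber at each finite dimensional vector space equipped
with a linear form and a bilinear form. Fix one such space $e$. There is then
a module $\Sigma M$ whose fiber at $x$ is the fiber of $M$ at the orthogonal
sum $e \perp x$, and there is a natural map $M \to \Sigma M$. For $M$ finitely
generated, we make three observations:
\begin{itemize}
\item The cokernel of $M \to \Sigma M$ is generated in lower degrees than $M$.
\item Either the top degree generators of $M$ span a free summand, or we can
choose $e$ so that $\Sigma M$ has fewer generators in that degree.
\item The kernel of $M \to \Sigma M$ is torsion.
\end{itemize}
By induction on the generators, it follows that $A$ is noetherian if its proper
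quotients are. The Nullstellensatz shows that each non-zero ideal contains a
power of an explicit product of determinants, and this is enough to control
the proper quotients.

\subsection{Relation to previous work}

The only earlier proof of Theorem~\ref{thm:main} that we know is the one in
\cite{SS}, which is written out in the alternating case and indicated in the
symmetric case. It uses an equivalence of categories from \cite{NSS} to pass
to $\Sp$-equivariant $\Sym(\bV)$-modules, identifies the generic category of
these with the representations of a stabilizer in $\Sp$, classifies the
injective representations of that group, and returns through local cohomology
and derived section functors. It also relies on noetherianity up to the action
of the infinite symmetric group. None of these ingredients appears here. On
the other hand, we do not recover the structure theory developed in \cite{SS}.

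Several of our ideas are borrowed. Proving noetherianity through finiteness of
$\Tor$ is the strategy of \cite{NSS}. Lemmas~\ref{lem:ann} and~\ref{lem:eb}
are from \cite[\S 2]{NSS}, and the argument for Lemma~\ref{lem:koszul} is from
\cite[\S 7.1]{SS}. Lemma~\ref{lem:rect} follows from the classification of
ideals by Abeasis \cite{Ab} and Abeasis--Del Fra \cite{AdF}. We include proofs
of all four lemmas. Induction along a map from a module to its shift is
familiar from the theory of $\FI$-modules \cite{CEFN,Nagpal}.

The closest precedents for \S \ref{s:red} are Snowden's shift and embedding
theorems \cite[\S 3]{stable}, which grew out of \cite{Draisma,BDES} and are
used in \cite{stable} to describe generic categories. In particular,
Lemma~\ref{lem:lower} is a variant of the reduction step in the shift theorem.
There one shifts the algebra along with the module and then localizes. We
restrict to orthogonal sums instead. This keeps us among finitely generated
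modules over a single algebra, so that the induction can be applied directly
to $\Tor$.

\subsection{Outline}

In \S \ref{s:bg}, we list the classical facts we use and prove four
preliminary lemmas. In \S \ref{s:red}, we reduce the noetherianity of $A$ to
that of its proper quotients. In \S \ref{s:noeth}, we treat these quotients
and prove Theorem~\ref{thm:main}. In \S \ref{s:further}, we prove
Theorem~\ref{thm:more}.

\subsection{Notation}

The following is in force throughout:
\begin{description}[align=right,labelwidth=2cm,leftmargin=!]
\item[$E,U,U'$] finite dimensional complex vector spaces
\item[$\bS_{\lambda}$, $\lambda^{\dag}$] the Schur functor and the transpose of
a partition $\lambda$
\item[$Q$] one of the functors $\Sym^2$ and $\lw^2$, fixed once and for all
\item[$P$] the representation $\bV^{\oplus r} \oplus Q(\bV)$, where $r \ge 0$
\item[$A$] the tca $\Sym(P)$
\item[$R$] the subalgebra $\Sym(Q(\bV))$ of $A$
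\end{description}
Only the values $r=0$ and $r=1$ are needed for Theorem~\ref{thm:main}.

\section{Background} \label{s:bg}

\subsection{Polynomial representations} \label{ss:poly}

A {\bf polynomial representation} of $\GL$ is a direct sum of irreducibles
$\bS_{\lambda}(\bV)$. Such a representation $W$ is graded, with
$\bS_{\lambda}(\bV)$ in degree $\vert \lambda \vert$, and we write $W_d$ for its
degree $d$ piece. We use the following standard facts; see \cite{expos} for a
general account.
\begin{enumerate}[(a)]
\item \label{p:fun} The tensor category of polynomial representations is
equivalent to that of {\bf polynomial functors}, i.e., direct sums of Schur
functors on finite dimensional vector spaces, via $W=\bigcup_n W(\bC^n)$.
Subfunctors and quotients of polynomial functors are polynomial, and tensor
products preserve finite length. A linear map $f \colon U \to U'$ induces
$f_* \colon W(U) \to W(U')$. For $w \in W_d(U)$, the element $f_*w$ is a
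homogeneous polynomial function of $f$ of degree~$d$.

\item \label{p:shift} If $W$ has finite length and lies in degrees $\le d$, then
$W(E \oplus U)=W(U) \oplus W'(U)$ naturally in $U$, where $W'$ is a finite
length polynomial functor in degrees $<d$. The first summand is embedded by
the inclusion $U \to E \oplus U$.

\item \label{p:pieri} By Pieri's rule \cite[I.(5.16)]{Mac}, if $\bS_{\mu}$ occurs
in $\bS_{\lambda} \otimes \Sym^k$ then $\mu_{i+1} \le \lambda_i$ for all $i$.

\item \label{p:pleth} The representation $R$ is multiplicity free. It contains
$\bS_{\lambda}$ exactly when all rows of $\lambda$ have even length (for
$Q=\Sym^2$), or all columns do (for $Q=\lw^2$) \cite[I.5, Example~5]{Mac}.

\item \label{p:super} Evaluation on the super vector space $\bC^{p|q}$ is an
exact symmetric tensor functor from polynomial functors to super vector
spaces. We have $\bS_{\lambda}(\bC^{p|q}) \ne 0$ if and only if
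$\lambda_{p+1} \le q$ \cite[Theorem~3.20]{BR}. As a representation of $\GL_q$,
the space $\bS_{\lambda}(\bC^{0|q})$ is $\bS_{\lambda^{\dag}}(\bC^q)$, and it has
the parity of $\vert \lambda \vert$.
\end{enumerate}

\subsection{Twisted commutative algebras}

By a {\bf tca} we mean a commutative algebra $C$ in the category of polynomial
representations. Modules and ideals are always taken in this category. Thus a
$C$-module is a polynomial functor $M$ with a $C(U)$-module structure on each
$M(U)$, compatible with the maps $f_*$. The submodule generated by
$m \in M(U)$ is spanned by the multiples of the elements $f_*m$. A module is
finitely generated precisely when it is a quotient of some $C \otimes W$ with
$W$ of finite length. We call $C$ {\bf noetherian} if each finitely generated
module satisfies the ascending chain condition. Quotients of $C$ inherit this
property.

For an $A$-module $M$, put $\ol{M}=M/A_+M$, where $A_+$ is the ideal generated
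by $P$. If $W \cong \ol{M}$ is a $\GL$-stable complement to $A_+M$, then
$A \otimes W \to M$ is surjective, by induction on degree. Hence $M$ is finitely
generated if and only if $\ol{M}=\Tor_0^A(M,\bC)$ has finite length.

Following \cite{NSS}, we say that $M$ satisfies {\bf (FT)} if the representation
$\Tor^A_i(M,\bC)$ has finite length for every $i \ge 0$. This holds for
$A \otimes W$ when $W$ has finite length. By the long exact sequence, (FT) has
the two-out-of-three property in short exact sequences.

\begin{lemma} \label{lem:koszul}
Let $I \subset A$ be an ideal such that $A/I$ is noetherian. Then every finitely
generated $A$-module $M$ killed by $I$ satisfies (FT).
\end{lemma}

\begin{proof}
The group $\Tor^A_i(M,\bC)$ is a subquotient of the term $M \otimes \lw^i P$ of
the Koszul complex. This term is a finitely generated $A/I$-module, so the
subquotient is finitely generated. Being killed by $A_+$, it has finite length.
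\end{proof}

An $A$-module is {\bf torsion} if each of its elements is killed by some
non-zero element of~$A$.

\begin{lemma} \label{lem:ann}
A finitely generated torsion $A$-module $T$ is killed by a non-zero ideal.
\end{lemma}

\begin{proof}
Since $A$ is a domain, a finite product of non-zero ideals is non-zero. We may
therefore assume that $T$ is generated by one homogeneous element
$m \in T_d(U)$. Enlarging $U$, we have $am=0$ for some non-zero $a \in A(U)$. Let
$i,j \colon U \to U \oplus U$ be the two inclusions. Applying $(i+tj)_*$ for
$t \in \bC$ gives an identity of polynomials in $t$,
\[
(a_0+a_1t+\cdots)(m_0+m_1t+\cdots+m_dt^d)=0,
\qquad a_0=i_*a, \quad m_d=j_*m.
\]
Comparing coefficients, we find $a_0^{k+1}m_k=0$ by induction on $k$. In
particular, $i_*(a^{d+1}) \cdot j_*m=0$. Given any linear maps
$f,g \colon U \to U'$, apply $(f,g) \colon U \oplus U \to U'$ to obtain
$f_*(a^{d+1}) \cdot g_*m=0$. Thus the ideal generated by $a^{d+1}$ kills $T$.
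\end{proof}

\subsection{Essentially bounded tca's} \label{ss:eb}

A polynomial representation $W$ is {\bf essentially bounded} if there is an $h$
such that $\lambda_{h+1} \le h$ for every $\bS_{\lambda}$ occurring in $W$. In
this case \S \ref{ss:poly}\ref{p:pieri} shows that $W \otimes \Sym(\bV)$ is
essentially bounded. The same then holds for $W \otimes \bV^{\otimes n}$, and so
for the tensor product of $W$ with any finite length representation.

\begin{lemma} \label{lem:eb}
An essentially bounded quotient $C$ of the tca $A$ is noetherian.
\end{lemma}

\begin{proof}
A finitely generated $C$-module $M$ is essentially bounded, say with bound $h$.
By \S \ref{ss:poly}\ref{p:super}, evaluation on $\bC^{h|h}$ is exact and kills no
non-zero subquotient of $M$. It therefore takes a strictly ascending chain of
submodules of $M$ to a strictly ascending chain in the finitely generated
$A(\bC^{h|h})$-module $M(\bC^{h|h})$. The ring $A(\bC^{h|h})$ is the tensor
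product of a polynomial ring and an exterior algebra, each on finitely many
variables. It is noetherian, so the chain is finite.
\end{proof}

\subsection{Spaces with forms}

The ring $A(U)$ is the coordinate ring of the affine space $X(U)=P(U)^*$. A
point of $X(U)$ is a pair $x=(\xi,\beta)$, where $\xi \colon U \to \bC^r$ is linear
and $\beta$ is a bilinear form on $U$, symmetric or alternating according to
$Q$. For $x \in X(U)$ and $y \in X(U')$, a {\bf morphism} $x \to y$ is a linear map
$f \colon U \to U'$ with $f^*y=x$. It need not be injective.

The {\bf fiber} of an $A$-module $M$ at $x$ is $M\vert_x=M(U)/\fm_x M(U)$, where
$\fm_x \subset A(U)$ is the maximal ideal of $x$. If $f \colon x \to y$ is a
morphism then $(f_*a)(y)=a(x)$ for all $a \in A(U)$. Hence $f_*$ induces a map
$M\vert_x \to M\vert_y$, natural in $M$. Note that $(A \otimes W)\vert_x=W(U)$, and
that the fiber of $M$ at $0 \in X(U)$ is $\ol{M}(U)$.

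\begin{lemma} \label{lem:embed}
Let $e \in X(E)$ and $y=(\xi,\beta) \in X(U)$. If $\xi$ is surjective and $\beta$
has rank at least $2\dim E+4r$, then there is a morphism $e \to y$.
\end{lemma}

\begin{proof}
Write $e=(\xi_E,\beta_E)$ and let $v_1,\ldots,v_n$ be a basis of $E$. Choose a
linear section $\sigma \colon \bC^r \to U$ of $\xi$, and let $Z$ consist of the
vectors in $\ker \xi$ orthogonal to $\sigma(\bC^r)$. Restriction to a subspace of
codimension $c$ lowers the rank of a form by at most $2c$, so $\beta\vert_Z$ has
rank at least $2n$. Thus $Z$ contains vectors $p_1,q_1,\ldots,p_n,q_n$ with
$\beta(p_i,q_j)=\delta_{i,j}$ and $\beta(p_i,p_j)=\beta(q_i,q_j)=0$. Put
$\gamma=\beta_E-(\sigma \xi_E)^*\beta$ and define $g \colon E \to Z$ by
\[
g(v_j)=p_j+\frac{1}{2} \sum_{i=1}^n \gamma(v_i,v_j) q_i.
\]
Then $g^*\beta=\gamma$, and so $g+\sigma \xi_E$ is a morphism $e \to y$.
\end{proof}

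\section{Reduction to proper quotients} \label{s:red}

\subsection{Statement of results}

This section contains the main step of the proof:

\begin{theorem} \label{thm:red}
If $A/I$ is noetherian for every non-zero ideal $I$, then $A$ is noetherian.
\end{theorem}

We argue by induction on the following quantity. Let $M$ be a non-zero finitely
generated $A$-module. The {\bf size} of $M$ is the pair $(d,\ell)$, where $d$ is
the top degree of $\ol{M}$ and $\ell$ is the length of $\ol{M}_d$. The zero
module is given size $(-1,0)$. Sizes are well-ordered lexicographically.

\subsection{The functor $\Sigma_e$}

Let $e \in X(E)$. For $x \in X(U)$, let $e \perp x \in X(E \oplus U)$ be the sum of
the pullbacks of $e$ and $x$ along the two projections. The map
$x \mapsto e \perp x$ is a closed embedding, so it defines a surjective ring
homomorphism $A(E \oplus U) \to A(U)$. This is natural in $U$, and is the
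identity on the subring $A(U)$. For an $A$-module $M$, put
\[
(\Sigma_e M)(U)=A(U) \otimes_{A(E \oplus U)} M(E \oplus U).
\]
This is a quotient of the polynomial functor $U \mapsto M(E \oplus U)$, and is
thus an $A$-module. Its fibers are
\[
(\Sigma_e M)\vert_x=M\vert_{e \perp x}.
\]
The inclusion $U \to E \oplus U$ induces a map of $A$-modules
$\iota \colon M \to \Sigma_e M$.

In the next three lemmas, $M$ is a non-zero finitely generated module of size
$(d,\ell)$, and we fix a surjection $A \otimes W \to M$ with $W \cong \ol{M}$.

\begin{lemma} \label{lem:coker}
For any $e$, the module $\Sigma_e M$ is finitely generated in degrees $\le d$,
and $\coker(\iota)$ is finitely generated in degrees $<d$.
\end{lemma}

\begin{proof}
Since $\Sigma_e$ is right exact, we have a surjection
\begin{equation} \label{eq:surj}
(A \otimes W) \oplus (A \otimes W')=\Sigma_e(A \otimes W) \to \Sigma_e M,
\end{equation}
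with $W'$ as in \S \ref{ss:poly}\ref{p:shift}. The first summand maps onto
$\iota(M)$, so the second maps onto $\coker(\iota)$.
\end{proof}

\begin{lemma} \label{lem:lower}
At least one of the following holds:
\begin{enumerate}[(a)]
\item $M \cong (A \otimes W_d) \oplus M'$, where $M'$ is finitely generated in
degrees $<d$.
\item There exist $E$ and $e \in X(E)$ such that $\Sigma_e M$ has smaller size
than $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be the kernel of $A \otimes W \to M$. If $N \subset A \otimes W_{<d}$ then
(a) holds. Otherwise, there are a space $E$ and an element $z \in N(E)$ whose
component in $A(E) \otimes W_d(E)$ is non-zero. Choose a point $e \in X(E)$ where
this component does not vanish. Then $w=z(e) \in W(E)$ maps to zero in
$M\vert_e$, and its degree $d$ component $w_d$ is non-zero.

Let $i,j \colon E \to E \oplus E$ be the two inclusions. For every $t \in \bC$, the
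map $i+tj$ is a morphism $e \to e \perp 0$. Therefore $(i+tj)_*w$ lies in the
kernel of
\[
W(E \oplus E) \to M\vert_{e \perp 0}=\ol{\Sigma_e M}(E).
\]
So does the coefficient of $t^d$ in $(i+tj)_*w$, which is $j_*w_d$. This says
that $w_d$ is killed by the map $W_d \to (\ol{\Sigma_e M})_d$ induced by
\eqref{eq:surj}. That map is surjective, as $W'$ lies in degrees $<d$. Thus
$(\ol{\Sigma_e M})_d$ has length less than $\ell$. Since $\ol{\Sigma_e M}$
vanishes in higher degrees, (b) holds.
\end{proof}

\begin{lemma} \label{lem:ker}
For any $e \in X(E)$, the kernel of $\iota \colon M \to \Sigma_e M$ is torsion.
\end{lemma}

\begin{proof}
Suppose that $m \in M(U)$ and $\iota(m)=0$. Then $m$ maps to zero in
$M\vert_{e \perp x}$ for all $x \in X(U)$. Let $u_1,\ldots,u_s$ be a basis of $U$,
and choose $U' \supset U$ of even dimension at least $2\dim E+4r+2s$. Let
$Y \subset X(U')$ be the set of points $(\xi,\beta)$ such that $\beta$ is
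non-degenerate and the functionals
\[
\xi_1,\ldots,\xi_r,\ \beta(u_1,-),\ldots,\beta(u_s,-)
\]
are linearly independent. This set is Zariski open and non-empty.

Let $y=(\xi,\beta) \in Y$, and let $U^{\perp} \subset U'$ be the subspace
orthogonal to $U$. On $U^{\perp}$, the map $\xi$ is surjective and $\beta$ has
rank at least $2\dim E+4r$. Lemma~\ref{lem:embed} gives a morphism
$f \colon e \to y\vert_{U^{\perp}}$. The map $(v,u) \mapsto f(v)+u$ is then a
morphism $e \perp (y\vert_U) \to y$ extending the inclusion of $U$. It follows
that $m$ maps to zero in $M\vert_y$.

As $M(U')$ is a finitely generated module over the noetherian domain $A(U')$, it
becomes free after inverting some non-zero $a \in A(U')$. The coordinates of $m$
in a basis of this free module vanish at each point of $Y$ where $a \ne 0$.
These points are dense, so the coordinates are zero. Hence a power of $a$
kills $m$.
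\end{proof}

\subsection{Proof of Theorem~\ref{thm:red}}

We show that every finitely generated $A$-module $M$ satisfies (FT), by
induction on its size. This is clear if $M=0$. In case (a) of
Lemma~\ref{lem:lower}, it follows from the inductive hypothesis applied to $M'$.
Otherwise, choose $e$ as in case (b), put $T=\ker(\iota)$, and consider the exact
sequence
\[
0 \to M/T \to \Sigma_e M \to \coker(\iota) \to 0.
\]
The second and third terms are finitely generated and of smaller size than $M$,
by Lemma~\ref{lem:coker} and the choice of $e$. They satisfy (FT), and hence so
does $M/T$. The exact sequence
\[
\Tor_1^A(M/T,\bC) \to \ol{T} \to \ol{M}
\]
now shows that $T$ is finitely generated. By Lemmas~\ref{lem:ker}
and~\ref{lem:ann}, it is killed by a non-zero ideal $I$. Since $A/I$ is
noetherian by assumption, $T$ satisfies (FT) by Lemma~\ref{lem:koszul}. Thus $M$
satisfies (FT), which completes the induction.

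Finally, let $N$ be any submodule of a finitely generated module $M$. Both $M$
and $M/N$ satisfy (FT), so $N$ does too. In particular, $N$ is finitely
generated. \qed

\section{The noetherian property} \label{s:noeth}

\subsection{Non-zero ideals}

Let $\Delta \in A(\bC^r)$ be the function $(\xi,\beta) \mapsto \det(\xi)$, with
$\Delta=1$ if $r=0$, and write $(\Delta^k)$ for the ideal of $A$ generated by
$\Delta^k$. For an even integer $n>0$, let $D_n \in R(\bC^n)$ be the determinant
of the Gram matrix of $\beta$. It is non-zero for both choices of $Q$. For
$k \ge 1$, let $J_{n,k}$ be the ideal of $R$ generated by $D_n^k$.

\begin{lemma} \label{lem:ideal}
Every non-zero ideal $I$ of $A$ contains $(\Delta^k) \cdot J_{n,k}$ for some even
$n>0$ and some $k \ge 1$.
\end{lemma}

\begin{proof}
Choose $E$, $a \in I(E)$, and $e \in X(E)$ with $a(e) \ne 0$. Let $n>2\dim E+4r$ be
even. Put $U=\bC^r \oplus \bC^n$, and regard $\Delta$ and $D_n$ as elements of
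$A(U)$ using the two summands. If $\Delta D_n$ does not vanish at $y \in X(U)$,
then Lemma~\ref{lem:embed} gives a morphism $e \to y$. The image of $a$ under
this morphism is an element of $I(U)$ that does not vanish at $y$. By the
Nullstellensatz, $\Delta^k D_n^k \in I(U)$ for some $k \ge 1$. Given any linear maps
$f \colon \bC^r \to U'$ and $g \colon \bC^n \to U'$, apply $(f,g) \colon U \to U'$ to
obtain $f_*(\Delta^k) \cdot g_*(D_n^k) \in I(U')$. These products generate
$(\Delta^k) \cdot J_{n,k}$.
\end{proof}

\begin{lemma} \label{lem:rect}
Let $J=J_{n,k}$. Then $R/J$ is essentially bounded.
\end{lemma}

\begin{proof}
Suppose that $\bS_{\mu}$ occurs in $J$ and $\bS_{\nu}$ occurs in $R$, and let $q$ be
large. The ring $R(\bC^q)$ is a domain, so a product of highest weight vectors
in it is a highest weight vector. It follows that $\bS_{\mu+\nu}$ occurs in $J$.
The ring $R(\bC^{0|q})$ is also a domain, being the symmetric algebra on the
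purely even space $Q(\bC^{0|q})$. By \S \ref{ss:poly}\ref{p:super} and the same
argument, $J(\bC^{0|q})$ contains a highest weight vector of weight
$\mu^{\dag}+\nu^{\dag}$. Thus $\bS_{\mu \cup \nu}$ occurs in $J$, where
$\mu \cup \nu=(\mu^{\dag}+\nu^{\dag})^{\dag}$ is the partition formed by the rows of
$\mu$ together with those of $\nu$.

The group $\GL_n$ scales $D_n^k$ by $\det^{2k}$, so $J$ contains $\bS_{\rho}$, where
$\rho$ has $n$ rows of length $2k$. Suppose that $\bS_{\lambda}$ occurs in $R$ and
$\lambda_n \ge 2k$. Then
\[
\lambda=(\rho+\alpha) \cup \nu, \qquad
\alpha=(\lambda_1-2k,\ldots,\lambda_n-2k), \qquad
\nu=(\lambda_{n+1},\lambda_{n+2},\ldots).
\]
Since $n$ and $2k$ are even, both $\bS_{\alpha}$ and $\bS_{\nu}$ occur in $R$ by
\S \ref{ss:poly}\ref{p:pleth}. By the first paragraph, $\bS_{\lambda}$ occurs in
$J$. As $R$ is multiplicity free, we conclude that every $\bS_{\lambda}$ in $R/J$
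has $\lambda_n<2k$.
\end{proof}

\subsection{Proof of the main theorem}

Put $\fa=(\Delta)$.

\begin{proposition} \label{prop:step}
Suppose that $A/\fa$ is noetherian and that $\fa^k=(\Delta^k)$ for all $k \ge 1$.
Then $A$ is noetherian.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:red}, it is enough to prove the ascending chain condition for
a finitely generated module $M$ that is killed by a non-zero ideal. By
Lemma~\ref{lem:ideal}, we have $J\fa^kM=0$ for some $J=J_{n,k}$. Consider the
filtration
\[
M \supset \fa M \supset \cdots \supset \fa^k M \supset 0.
\]
The ideal $\fa$ is generated by a finite length representation $W$, and
$\fa^iM$ is a quotient of $W^{\otimes i} \otimes M$. Thus each term is finitely
generated. The quotients $\fa^iM/\fa^{i+1}M$ are modules over $A/\fa$, and so are
noetherian. The remaining piece $\fa^kM$ is a module over
$A/JA=\Sym(\bV)^{\otimes r} \otimes R/J$. This tca is essentially bounded by
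Lemma~\ref{lem:rect} and \S \ref{ss:eb}, so $\fa^kM$ is noetherian by
Lemma~\ref{lem:eb}. Hence $M$ is noetherian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First take $r=0$. Then $\Delta=1$, and the hypotheses of
Proposition~\ref{prop:step} hold trivially. Thus $R$ is noetherian. Now take
$r=1$. Then $\Delta$ is a non-zero vector of $\bV \subset A$, so $\fa$ is generated
by $\bV$, and $A/\fa=R$ is noetherian. The ideal $\fa^k$ is generated by
$\Sym^k \bV$, which is irreducible and contains $\Delta^k$. Thus
$\fa^k=(\Delta^k)$, and Proposition~\ref{prop:step} shows that $A$ is noetherian.
\end{proof}

\section{Further remarks} \label{s:further}

We finish by allowing more generators of degree one. The last step below,
passage to invariants, is the classical argument, as adapted to tca's in
\cite[Proposition~2.5]{delta}.

\begin{proof}[Proof of Theorem~\ref{thm:more}]
Let $r \ge 2$ and assume the result for $r-1$. We check the hypotheses of
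Proposition~\ref{prop:step}. Write $\bV^{\oplus r}=L \otimes \bV$ with $\dim L=r$.
The degree one variables form an $r \times \infty$ matrix, and $\fa$ is generated by
its $r \times r$ minors. The group $\GL(L)$ scales any product of $k$ minors by
$\det^k$. By the Cauchy formula \cite[I.(4.3)]{Mac}
\[
\Sym(L \otimes \bV)=\bigoplus_{\lambda} \bS_{\lambda}(L) \otimes \bS_{\lambda}(\bV),
\]
all these products, including $\Delta^k$, lie in a single irreducible
representation of $\GL$, namely the summand with $\lambda=(k^r)$. Thus
$\fa^k=(\Delta^k)$.

It remains to show that $A/\fa$ is noetherian. Let $F=\bC^{r-1}$ and $G=\GL(F)$,
and put
\[
B=\Sym(F \otimes \bV) \otimes R, \qquad C=\Sym(L \otimes F^*) \otimes B.
\]
The tca $B$ is noetherian by induction, and $C$ is obtained from it by adjoining
finitely many $\GL$-invariant variables. Adjoining one such variable $t$
preserves noetherianity, by Hilbert's argument. Indeed, let $W$ have finite
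length and let $N \subset (B \otimes W)[t]$ be a $B[t]$-submodule. The coefficients of
$t^i$ in elements of $N$ of $t$-degree $\le i$ form a $B$-submodule $N_i$ of
$B \otimes W$. The $N_i$ are finitely generated and form an ascending chain, which
is constant from some index $s$ on. Lifts of generators of $N_0,\ldots,N_s$ then
generate $N$. Thus $C$ is noetherian.

The first and second fundamental theorems of invariant theory
\cite[\S\S 5.2, 12.2]{GW} state that the homomorphism
\[
\Sym(L \otimes U) \to \bigl( \Sym(L \otimes F^*) \otimes \Sym(F \otimes U) \bigr)^G
\]
given by matrix multiplication is surjective, with kernel generated by the
$r \times r$ minors. Therefore $A/\fa=C^G$. If $W$ has finite length and $N$ is a
submodule of $C^G \otimes W$, then the submodule $CN \subset C \otimes W$ satisfies
$(CN)^G=N$, as one sees by applying the Reynolds operator of $G$. The ascending
chain condition for $C \otimes W$ thus implies the one for $C^G \otimes W$, and so
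$A/\fa$ is noetherian.
\end{proof}

\end{document}
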